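\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymmetric Information Design in Optimal Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A designer chooses independent private signals for buyers with binary values, and a seller responds with an optimal auction. Chen and Yang (2023) found the seller-worst signals for identical buyers and the buyer-optimal signals among symmetric ones. We relax both symmetry requirements. We find all seller-worst information structures explicitly, for any number of buyers and any prior means. For the buyers' problem, suppose that all prior means are at most $1/10$, or that at least $300$ buyers share the highest mean. Then an optimum among all information structures consists of truncated Pareto distributions with one common low virtual value. This yields the exact large-market limit of the buyers' surplus, which exceeds the symmetric limit at every prior mean.
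\end{abstract}

\noindent\textbf{\textit{Keywords---}} information design; optimal auction; asymmetric buyers; seller-worst information; buyer-optimal information.

\section{Introduction}

A seller auctions one object to buyers who each value it at $0$ or $1$. Beforehand, a designer decides what each buyer privately learns about his own value. The seller observes the signal distributions and uses the optimal auction of Myerson (1981). The design is \emph{seller-worst} if it minimizes her revenue and \emph{buyer-optimal} if it maximizes the buyers' aggregate surplus.

With one buyer, a truncated Pareto distribution solves both problems (Roesler and Szentes, 2017). Chen and Yang (2023) show that with identical buyers and identical signal distributions, both solutions remain Pareto, with one low virtual value $k$ and the high virtual value $1$. They leave two questions open. The first is the seller-worst structure for three or more buyers with different prior means (their Section 6.1). The second is the buyer-optimal structure when signals may differ across buyers, which they show can matter even for identical buyers (their Section 5.2).

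We answer the first question completely. There is one cutoff, found from a scalar equation. Buyers whose means exceed it receive Pareto signals whose low virtual value is the cutoff, and the others may learn nothing.

We answer the second question under either of two conditions: all prior means are at most $1/10$, or at least $300$ buyers share the highest mean. The optimal signals may differ across buyers, but they are Pareto with the \emph{same} low virtual value. For identical buyers, this covers every prior mean in all but finitely many market sizes. We do not settle the remaining parameters. Table \ref{tab} compares the results.

\begin{table}[h]
\centering
\caption{Scope of the results}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
 & Chen and Yang (2023) & This paper\\ \hline
Seller-worst & equal means, or two buyers & any means, any number of buyers\\ \hline
Buyer-optimal & equal means, symmetric signals & all signals, under either condition\\ \hline
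Large markets & limit of the symmetric signal & limit of the unrestricted surplus\\ \hline
\end{tabular}
\end{table}

Bergemann, Heumann and Morris (2024) study bidder-optimal information beyond binary priors and obtain a generalized Pareto segment with full disclosure at either end. Che (2019) and Suzdaltsev (2020) allow different known means in maxmin auction problems with correlated values. Suzdaltsev also finds that low-mean bidders can become irrelevant. Bachrach et al.\ (2026) minimize optimal revenue subject to constraints on expected order statistics.

We take two devices from Chen and Yang: the change of variable to virtual value distributions, and a relaxed objective that they use to prove existence. For the seller-worst problem we replace their Euler--Lagrange analysis by H\"older's inequality. For the buyers' problem we show that any two steps of the virtual value distribution must be far apart, and then that distant steps cannot both be optimal.

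Section \ref{model} sets out the model and Section \ref{results} the results. Section \ref{solution} proves the theorems, with some lemmas deferred to the Appendix. Section \ref{conclusion} describes what remains open.

\section{Model}\label{model}

There are $n\ge2$ buyers with independent values in $\{0,1\}$. Buyer $i$'s value has mean $p_i\in(0,1)$. The seller's cost is zero.

\subsection{Information structure}

Each buyer observes his posterior mean $X_i$, and these are independent. An \emph{information structure} is thus a profile $G=(G_1,\dots,G_n)$ of distributions on $[0,1]$ with means $p_i$. Write $X_i=x_i(q_i)$, where the $q_i$ are independent and uniform on $(0,1]$, and
\[
x_i(q)=\max\{x\in[0,1]:\Pr(X_i\ge x)\ge q\}.
\]
The function $x_i$ is nonincreasing and left-continuous.

\subsection{Information design problem}

Let $R_i$ be the least concave nondecreasing function on $[0,1]$ above $qx_i(q)$. Its left derivative $\varphi_i(q)\in[0,1]$ is the positive part of the ironed virtual value. We use Myerson's theorem in the following form (Bulow and Roberts, 1989; Monteiro and Svaiter, 2010): the highest revenue of a Bayesian incentive compatible and individually rational auction is
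\[
\Rev(G)=\E\max_i\varphi_i(q_i).
\]
The seller breaks ties in the buyers' favor, so their surplus $U(G)$ is the highest aggregate surplus among revenue-maximizing auctions. The designer minimizes $\Rev$ or maximizes $U$. Clearly
\begin{equation}\label{relax}
U(G)\le W(G):=\E\max_iX_i-\Rev(G).
\end{equation}

\section{Main results}\label{results}

A \emph{Pareto profile} has parameters $k\in[0,1)$ and $0\le s_i\le b_i\le1$, and signals
\begin{equation}\label{pareto}
x_i(q)=\begin{cases}k+(1-k)\min\{1,s_i/q\},& q\le b_i,\\ 0,&q>b_i.\end{cases}
\end{equation}
So $G_i$ has mass $1-b_i$ at $0$ and mass $s_i$ at $1$. From $\underline x_i=k+(1-k)s_i/b_i$ up to $1$ it equals $1-(1-k)s_i/(x-k)$. If $s_i=0$, it is supported on $\{0,k\}$. Its mean is $kb_i+(1-k)g(s_i,b_i)$, where $g(s,b)=s(1+\log(b/s))$ and $g(0,b)=0$. Define
\[
h(s)=g(s,1),\qquad m(\theta)=1-h(1-\theta)=\sum_{j\ge2}\frac{\theta^j}{j(j-1)},\qquad
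\eps(\theta)=\frac{m(\theta)}{-\theta\log(1-\theta)},
\]
with $\eps(1)=0$. The series shows that $t\mapsto\log m(e^t)$ is strictly convex. Its slope is $1/\eps(e^t)$, so $\eps$ decreases strictly from $1/2$ to $0$.

For $0\le k<\max_ip_i$, let $\theta_i(k)\in(0,1]$ solve
\[
m(\theta_i(k))=\min\Big\{1,\frac{1-p_i}{1-k}\Big\},
\quad\text{and let}\quad
k^*=\min\Big\{k\ge0:\sum_i\eps(\theta_i(k))\le1\Big\}.
\]
The sum decreases continuously to $0$ as $k\uparrow\max_ip_i$, so $k^*$ exists.

\begin{theorem}\label{seller}
For any $n$ and any prior means, an information structure is seller-worst if and only if:
\begin{enumerate}
\item[(a)] every buyer with $p_i>k^*$ has the signal \eqref{pareto} with $k=k^*$, $s_i=1-\theta_i(k^*)$ and $b_i=1$;
\item[(b)] every other buyer's signal is supported in $[0,k^*]$.
\end{enumerate}
The minimal revenue is $1-(1-k^*)\prod_i\theta_i(k^*)$.
\end{theorem}

Since $\eps<1/2$, a positive cutoff requires at least three buyers above it. In particular $k^*=0$ when $n=2$, which is Proposition 2 of Chen and Yang. With equal means, a positive cutoff satisfies $n\eps(\theta)=1$, and we recover their Theorems 1 and 3.

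We turn to the buyers. Under a Pareto profile, $\varphi_i$ equals $1$ on $(0,s_i]$, $k$ on $(s_i,b_i]$ and $0$ beyond. Consider the second-price auction with personal reserves $\underline x_i$. Given his rivals' bids, buyer $i$ buys when $q_i$ is below some $q\le b_i$, and pays $qx_i(q)=\int_0^q\varphi_i$ in expectation. The winner has both the highest signal and the highest $\varphi_i$, and the good is unsold only when all signals are zero. Hence this auction is optimal, and
\begin{equation}\label{V}
U=W=(1-k)V(s,b),\qquad V(s,b):=\prod_i(1-s_i)-\int_0^1\prod_i\big(1-\min\{b_i,s_i/x\}\big)\,dx.
\end{equation}

\begin{theorem}\label{buyer}
Suppose that (i) $p_i\le1/10$ for all $i$, or (ii) at least $300$ buyers share the highest prior mean. Then some Pareto profile is buyer-optimal among all information structures. The optimal surplus is therefore
\[
\max_{k,s,b}\ (1-k)V(s,b)\quad\text{subject to}\quad kb_i+(1-k)g(s_i,b_i)=p_i\ \text{ for all }i.
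\]
Moreover, let $G$ be any buyer-optimal structure. There is a buyer-optimal Pareto profile $(k,s,b)$ whose distributions are mean-preserving spreads of the $G_i$. Under $G$, almost surely $\max_i\varphi_i\in\{k,1\}$, and a buyer with the highest signal wins whenever that signal is positive.
\end{theorem}

Now let all means equal $p$. Let $U_n$ be the optimal surplus and $U_n^{\rm sym}$ the optimum over symmetric structures. Let $v(p)$ be the supremum of $V(s,b)$ over finite lists $(s_i,b_i)$, of any length, such that
\begin{equation}\label{limitcon}
pb_i+(1-p)g(s_i,b_i)\le p\quad\text{for all }i.
\end{equation}
Let $v_0=\max_{z>0}z\int_z^\infty e^{-t}\,dt/t\approx0.2815$.

\begin{corollary}\label{large}
As $n\to\infty$, $U_n\to(1-p)v(p)$ and $U_n^{\rm sym}\to(1-p)v_0$. For every $p$ we have $v_0<v(p)\le1/e$, and $v(p)\to1/e$ as $p\to1$.
\end{corollary}

The limiting gain from asymmetry is thus always positive, and it approaches about $31$ percent as $p\to1$. The constant $1/e$ is the payoff of a single buyer who freely chooses his value distribution (Condorelli and Szentes, 2020). Chen and Yang show that the symmetric optimum converges to no disclosure, and they compare an asymmetric design with a surplus of zero. The symmetric surplus does not vanish, however, so the relevant benchmark is $(1-p)v_0$.

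\section{Outline of the solution}\label{solution}

We first express revenue and the mean constraints through virtual values. Theorem \ref{seller} then follows directly. For Theorem \ref{buyer}, we maximize the relaxed objective $W$ and show that a Pareto profile attains the maximum.

\subsection{Change of variable}

Write $P(s)=\prod_i(1-s_i)$. For measurable $S:[0,1)\to[0,1]^n$, put
\[
x_i^S(q)=\int_0^1\min\{1,S_i(k)/q\}\,dk .
\]
The \emph{virtual profile} of $G$ is $S_i(k)=\Pr(\varphi_i(q_i)>k)$. It is nonincreasing and right-continuous in $k$.

\begin{lemma}\label{change}
\begin{enumerate}
\item[(a)] If $S$ is the virtual profile of $G$, then $\Rev(G)=1-\int_0^1P(S(k))\,dk$ and $x_i\le x_i^S$. Also
\begin{equation}\label{mean}
\int_0^1m(1-S_i(k))\,dk\le1-p_i,
\end{equation}
with equality if and only if $x_i=x_i^S$.
\item[(b)] If $S$ is measurable and $x_i\le x_i^S$ for all $i$, then $\Rev(G)\le1-\int_0^1P(S(k))\,dk$.
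\item[(c)] $\Rev$ is continuous under weak convergence. Hence $W$ has a maximizer.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{Achange}.
\end{proof}

\subsection{The seller-worst case}

\begin{proof}[Proof of Theorem \ref{seller}]
Let $I=\{i:p_i>k^*\}$, $\theta_i=\theta_i(k^*)$ and $\eps_i=\eps(\theta_i)$. Note that $\theta_i=1$ outside $I$. For $i\in I$, the tangent to the strictly convex function $\log m(e^t)$ gives
\[
\theta\le\theta_i\big(m(\theta)/m(\theta_i)\big)^{\eps_i}\qquad(0\le\theta\le1),
\]
with equality only at $\theta=0$ and $\theta=\theta_i$.

Take any $G$ with virtual profile $S$, and put $F_i=1-S_i$ and $u_i=m(F_i)/m(\theta_i)$. By \eqref{mean}, $\int u_i\le1-k^*$ for $i\in I$. Since $\sum_I\eps_i\le1$, H\"older's inequality yields
\[
\int_0^1\prod_iF_i\le\int_0^1\prod_IF_i
\le\int_0^1\prod_I\theta_iu_i^{\eps_i}
\le\prod_I\theta_i\Big(\int_0^1u_i\Big)^{\eps_i}
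\le(1-k^*)\prod_i\theta_i .
\]
The last step uses that $k^*=0$ or $\sum_I\eps_i=1$. This proves the lower bound on revenue.

Structures satisfying (a) and (b) exist, because buyers outside $I$ can be left uninformed. They attain the bound by Lemma \ref{change}(b), applied with $S_i=1$ below $k^*$ and $S_i=1-\theta_i$ from $k^*$ on.

Conversely, suppose all four inequalities are equalities. The last gives $\int u_i=1-k^*$ and $x_i=x_i^S$ for $i\in I$. The third makes these $u_i$ proportional, hence equal almost everywhere. The second then forces their common value to be $0$ or $1$. By monotonicity, $F_i=\theta_i\mathbf 1_{[k^*,1)}$, which gives (a). The first equality now gives $S_i=0$ on $(k^*,1)$ for $i\notin I$. Hence $x_i\le x_i^S\le k^*$, which is (b).
\end{proof}

\subsection{The buyer-optimal case}

Fix any maximizer $G$ of $W$, with virtual profile $S$. Let $A_i(q)$ be the probability that buyer $i$ has the highest signal given $q_i=q$, with ties broken by index. It is nonincreasing in $q$.

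\begin{lemma}\label{kkt}
There is $\lambda\in\mathbb R^n$ with the following property. Define
\[
B_i=(A_i-\lambda_i)^+,\qquad Y_i(q)=\int_q^1B_i(t)\frac{dt}{t},\qquad
\Psi(s)=P(s)-\sum_i\int_{s_i}^1Y_i(q)\,dq .
\]
Then $S(k)$ maximizes $\Psi$ on $[0,1]^n$ for every $k$, and $x_i(q)=x_i^S(q)$ whenever $B_i(q)>0$.
\end{lemma}

\begin{proof}
See Appendix \ref{Akkt}.
\end{proof}

Since $\Rev(G)\le\E\max_iX_i<1$, we have $k_0:=\inf\{k:P(S(k))>0\}<1$. Call each left limit $S(k^-)$ with $k\in(k_0,1]$ a \emph{level}, and call $S(1^-)$ the \emph{top level}. Every level maximizes $\Psi$ and has $P>0$. We will show that there is only one level.

If $B_i\equiv0$, then $s_i=0$ at every level, and we omit such buyers from sums. For the other buyers $Y_i(0^+)=\infty$, so $0<s_i<1$ at every level. At a level $s$, write
\[
P=P(s),\quad \theta_i=1-s_i,\quad \ell_i=-\log s_i,\quad \omega_i=s_i/\theta_i,\quad \Omega=\sum_i\omega_i .
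\]
Let $\gamma_i=\max\{-\lambda_i,0\}$, so that $\gamma_i\le B_i\le A_i+\gamma_i$. The first-order conditions and $\Psi(s)\ge\Psi(1,\dots,1)=0$ give, at every level,
\begin{equation}\label{foc}
Y_i(s_i)=\frac{P}{\theta_i},\qquad \gamma_i\theta_i\ell_i\le P,\qquad
0\le\Psi(s)\le P-\sum_i\gamma_im(\theta_i).
\end{equation}
Because $B_i$ is nonincreasing, $Y_i$ is convex in $\log q$, and
\begin{equation}\label{ratio}
Y_i(q)/\log(1/q)\ \text{ is nonincreasing in }q.
\end{equation}

From now on, unprimed symbols refer to the top level and primed symbols to a level $s'\ge s$. Since $Y_i(s_i)>0$, Lemma \ref{kkt} gives $x_i=x_i^S=1$ on $(0,s_i]$, while $x_i\le x_i^S<1$ beyond $s_i$. So a buyer with $q_i>s_i$ has the highest signal only if $q_j>s_j$ for all $j$. Therefore
\begin{equation}\label{top}
A_i\le P/\theta_i\ \text{ on }(s_i,1],\qquad \sum_i\int_{s_i}^1A_i\le P.
\end{equation}

The next lemma says that other levels are far from the top when $\Omega$ is small.

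\begin{lemma}\label{sep}
If $s'\ne s$ is a level and $\Lambda=\log(P/P')$, then $\Omega\ge\Lambda/(e^\Lambda-1)$.
\end{lemma}

\begin{proof}
See Appendix \ref{Asep}.
\end{proof}

A buyer with $\gamma_j>0$ has $B_j=A_j+\gamma_j$ and $x_j=x_j^S$ everywhere. Call such a buyer \emph{small} if $h(s_j)\le1/10$ and \emph{large} otherwise. Since $h(0.02)<1/10$, a large buyer has $s_j>0.02$. A small buyer has $s_j\ell_j\le0.08$: either $s_j\le0.02$ and $s_j\ell_j\le0.02\log50$, or $s_j\ell_j=h(s_j)-s_j\le0.08$.

\begin{lemma}\label{bounds}
Under (i) or (ii), $\Omega<0.731$ and all $s_i<1/2$. Every large buyer satisfies $\gamma_j\theta_j\ell_j\le0.007P$.
\end{lemma}

\begin{proof}
See Appendix \ref{Abounds}.
\end{proof}

\begin{lemma}\label{one}
Under (i) or (ii), $S(k)=s$ for all $k\in(k_0,1)$.
\end{lemma}

\begin{proof}
The function $\Lambda/(e^\Lambda-1)$ is decreasing and exceeds $0.733$ at $\Lambda=0.59$. By Lemmas \ref{sep} and \ref{bounds}, every level $s'\ne s$ has $\Lambda>0.59$. With $r=P'/P$, Lemma \ref{sep} then gives
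\begin{equation}\label{r}
r\le\frac{1-e^{-\Lambda}}{\Lambda}\,\Omega\le0.76\,\Omega .
\end{equation}
Levels cannot accumulate at $s$, so $\kappa=\inf\{k:S(k)=s\}$ is below $1$. Suppose that $\kappa>k_0$. Then $s'=S(\kappa^-)$ is a level different from $s$, and $\Omega>0$.

\emph{Step 1: comparing the two levels.} By \eqref{foc},
\[
\int_{s_i}^1Y_i=\int_{s_i}^1B_i-s_iY_i(s_i)\le\int_{s_i}^1A_i+\gamma_i-P\omega_i.
\]
So \eqref{top} gives $\Psi(s)\ge P\Omega-\sum_j\gamma_j$. Put $\chi_j=\gamma_jm(\theta_j')/P'$ and $\chi=\sum_j\chi_j$. By \eqref{foc}, $\chi\le1$ and $\Psi(s')\le P'(1-\chi)$. Since $\Psi(s)=\Psi(s')$,
\begin{equation}\label{balance}
\Omega\le\sum_j\frac{\gamma_j}{P}+r(1-\chi).
\end{equation}

\emph{Step 2: bounding each multiplier.} Let $\gamma_j>0$ and $t_j=\min\{es_j,1\}$. We claim that
\begin{equation}\label{claim}
r\,m(1-t_j)\le0.76\,\Omega\,m(\theta_j').
\end{equation}
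If $s_j'\le t_j$, this follows from \eqref{r}. Otherwise $t_j=es_j<s_j'$. For $\tau\in[0,1]$ we then have $x_j(s_je^\tau)=\kappa+(1-\kappa)e^{-\tau}$. A rival with $q_i>s_ie^\tau$ has signal at most $\kappa+(1-\kappa)s_i/q_i$, which is lower. Hence
\[
A_j(s_je^\tau)\ge\prod_{i\ne j}(1-s_ie^\tau)^+
=\frac P{\theta_j}\prod_{i\ne j}\big(1-\omega_i(e^\tau-1)\big)^+
\ge\frac P{\theta_j}\big(1-\Omega(e^\tau-1)\big).
\]
Integrating over $\tau\in[0,1]$ and using $B_j\ge A_j$ gives $Y_j(t_j)\le(e-2)\Omega P/\theta_j$. By \eqref{ratio}, the function
\[
\frac{(1-q)Y_j(q)}{m(1-q)}=\frac{Y_j(q)}{\log(1/q)}\cdot\frac1{\eps(1-q)}
\]
is nonincreasing. Comparing its values at $s_j'$ and $t_j$ gives $P'/m(\theta_j')\le(e-2)\Omega P/m(1-t_j)$. As $e-2<0.76$, this proves \eqref{claim}.

\emph{Step 3: the contradiction.} Inequality \eqref{claim} says that
\[
\gamma_j(1-h(t_j))/P\le0.76\,\Omega\chi_j.
\]
For a small buyer, $h(t_j)=es_j\ell_j\le0.22$, so $\gamma_j/P\le\frac{76}{78}\Omega\chi_j$. For a large buyer, $h(t_j)\le3s_j\ell_j$; when $t_j=1$ this holds because $1/e\le s_j<1/2$. Lemma \ref{bounds} then gives $\gamma_j/P\le0.76\,\Omega\chi_j+0.021\,\omega_j$. Substituting these bounds and \eqref{r} into \eqref{balance},
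\[
\Omega\le\tfrac{76}{78}\,\Omega\chi+0.021\,\Omega+0.76\,\Omega(1-\chi)\le0.996\,\Omega,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{buyer}]
By Lemma \ref{one}, $\Rev(G)=1-(1-k_0)P$, and $\max_i\varphi_i\in\{k_0,1\}$ almost surely. Also
\[
x_i(q)\le x_i^S(q)\le k_0+(1-k_0)\min\{1,s_i/q\}.
\]
Choose $b_i$ so that the right side integrates to $p_i$ over $(0,b_i]$. Then $b_i\ge s_i$, since $x_i=1$ on $(0,s_i]$.

Let $G^*$ be the Pareto profile $(k_0,s,b)$. Its $i$th quantile function is at least $x_i$ up to $b_i$ and at most $x_i$ afterwards. Thus $G_i^*$ is a mean-preserving spread of $G_i$, and $\E\max_iX_i$ is weakly higher under $G^*$. By Lemma \ref{change}(b), $\Rev(G^*)\le1-(1-k_0)P$. Hence \eqref{V} gives $U(G^*)=W(G^*)\ge W(G)$.

By \eqref{relax}, $G^*$ is buyer-optimal and $\max U=\max W$. Every buyer-optimal structure therefore maximizes $W$, so the argument applies to it. It also satisfies $U=W$, which gives the claim about the allocation.
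\end{proof}

Corollary \ref{large} is proved in Appendix \ref{Alarge}.

\section{Conclusion}\label{conclusion}

Pareto signals with a common low virtual value minimize revenue for arbitrary prior means. Under (i) or (ii), they also maximize the buyers' surplus with no symmetry imposed.

We conjecture that Theorem \ref{buyer} holds for all $n$ and all means, but we have not proved this. For identical buyers, the range not covered here is $n<300$ with $p>1/10$. Conditions (i) and (ii) enter only through Lemma \ref{bounds}, and we have not optimized the constants. Removing them altogether requires a further argument, because Lemma \ref{sep} gives no information when $\Omega\ge1$.

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma \ref{change}}\label{Achange}

(a) The distribution function of $\max_i\varphi_i$ is $P(S(k))$, which gives the revenue formula. Next,
\[
qx_i(q)\le R_i(q)=\int_0^q\varphi_i=\int_0^1\min\{q,S_i(k)\}\,dk=qx_i^S(q).
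\]
Integrating $x_i\le x_i^S$ and using $\int_0^1\min\{1,s/q\}\,dq=h(s)$ gives \eqref{mean} and its equality case.

(b) The function $qx_i^S(q)$ is concave, nondecreasing and above $qx_i(q)$, so it is above $R_i$. With $\psi_i(q)=\int_0^1\mathbf 1\{q<S_i(k)\}\,dk$, this says that $\int_0^q\varphi_i\le\int_0^q\psi_i$ for all $q$.

Let $Q_i(q)$ be the probability that $\varphi_i$ is highest given $q_i=q$, with ties broken by index. It is nonnegative and nonincreasing, so
\[
\Rev(G)=\sum_i\int\varphi_iQ_i\le\sum_i\int\psi_iQ_i=\int_0^1\sum_i\int_0^{S_i(k)}Q_i(q)\,dq\,dk .
\]
As in Border (1991), the inner sum is at most the probability that $q_i<S_i(k)$ for some $i$. That probability is $1-P(S(k))$.

(c) For $k\in[0,1)$,
\[
\int_k^1S_i=\max_q\,(R_i(q)-kq)=\sup_{x\in[0,1]}(x-k)\Pr(X_i\ge x).
\]
The last expression changes by at most $2\delta$ when $G_i$ moves by $\delta$ in the L\'evy metric. Under weak convergence these convex functions of $k$ therefore converge pointwise, and so their derivatives converge almost everywhere. Part (a) and bounded convergence give continuity. The set of information structures is compact, so $W$ has a maximizer. \qed

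\subsection{Proof of Lemma \ref{kkt}}\label{Akkt}

Consider all pairs $(\tilde x,\tilde S)$ with $\tilde S$ measurable, each $\tilde x_i$ nonincreasing, and $0\le\tilde x_i\le x_i^{\tilde S}$. Define
\[
L(\tilde x,\tilde S)=\sum_i\int_0^1\tilde x_iA_i+\int_0^1P(\tilde S(k))\,dk-1.
\]
The first term is at most $\E\max_i\tilde x_i(q_i)$. So if $\int\tilde x_i=p_i$ for all $i$, Lemma \ref{change} gives $L(\tilde x,\tilde S)\le W(G)=L(x,S)$.

The set of vectors $(\int\tilde x_1,\dots,\int\tilde x_n,L)$ is convex. Indeed, to mix two pairs with weights $t$ and $1-t$, average the $\tilde x$'s and place rescaled copies of the two $\tilde S$'s on $[0,t)$ and $[t,1)$. Every mean vector in $[0,1]^n$ is attainable. Hence the supremum of $L$ given the means is a finite concave function on $[0,1]^n$. It has a supergradient $\lambda$ at the interior point $(p_1,\dots,p_n)$, and $(x,S)$ maximizes $L-\sum_i\lambda_i\int\tilde x_i$ over all pairs.

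Now
\[
\int_0^1\tilde x_i(A_i-\lambda_i)\le\int_0^1x_i^{\tilde S}B_i=\int_0^1\int_0^{\tilde S_i(k)}Y_i(q)\,dq\,dk,
\]
with equality when $\tilde x_i=x_i^{\tilde S}\mathbf 1\{B_i>0\}$. Thus, for given $\tilde S$, the maximal Lagrangian is $\int_0^1\Psi(\tilde S(k))\,dk$ plus a constant. We may take $\tilde S$ constant at a maximizer of $\Psi$. It follows that $S(k)$ maximizes $\Psi$ for almost every $k$, and that $x_i=x_i^S$ almost everywhere on the initial interval $\{B_i>0\}$. One-sided continuity of $S$ and $x_i$ removes the null sets. \qed

\subsection{Proof of Lemma \ref{sep}}\label{Asep}

Let $r=e^{-\Lambda}$ and
\[
\xi(y)=\int_0^1(1-t)e^{yt}\,dt=\frac{e^y-1-y}{y^2},\qquad a=\xi(-\Lambda),\qquad c=\xi(\Lambda)+\xi(-\Lambda)-1>0.
\]
Fix a buyer with $s_i<s_i'$ and drop his index. Put $z=\theta'/\theta=e^{-f}$. By \eqref{foc} and \eqref{ratio}, $r/z\le\ell'/\ell$. Also $\ell'/\ell\le z$, because $-\log(1-\theta)$ is convex and vanishes at $0$. Hence $r\le z^2$, that is, $f\le\Lambda/2$.

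Let $M=(s'-s)/\log(s'/s)$. By the weighted arithmetic--geometric mean inequality,
\[
M=\int_0^1(e^{\Lambda t}s)^{1-t}(e^{\Lambda(t-1)}s')^t\,dt\le\xi(\Lambda)s+\xi(-\Lambda)s'.
\]
Equivalently,
\begin{equation}\label{logmean}
M-s\le a(s'-s)+cs,\quad\text{with equality if }s'=e^\Lambda s.
\end{equation}
Since $Y$ lies below its chord in $\log q$,
\[
\int_s^{s'}Y\le Y(s')(s'-s)+\big(Y(s)-Y(s')\big)(M-s).
\]
Insert $Y(s)=P/\theta$ and $Y(s')=Pr/(\theta z)$. Using \eqref{logmean} and $0\le1-r/z\le1-r$, we obtain
\begin{align*}
\frac1P\int_s^{s'}Y&\le a(1-e^{-f})+r(1-a)(e^f-1)+(1-r)c\,\omega\\
&=\big(a+r(1-a)\big)f+(1-r)c\,\omega+f^2\big[r(1-a)\xi(f)-a\,\xi(-f)\big].
\end{align*}

We claim that the bracket is nonpositive. As $\xi$ is increasing, it suffices to take $f=\Lambda/2$. Put $u=e^{\Lambda/6}$. Jensen's inequality gives $\xi(-y)\ge e^{-y/3}/2$, so $(1-a)/a\le2u^2-1$ and $\xi(-\Lambda/2)\ge1/(2u)$. Convexity of the exponential gives $\xi(\Lambda/2)\le(2+u^3)/6$. Since $r=u^{-6}$, it is enough that $(2u^2-1)(2+u^3)\le3u^5$. This rearranges to $4u^2\le u^5+u^3+1+1$, which holds by the arithmetic--geometric mean inequality.

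Finally, $\Psi(s)=\Psi(s')$ means that $\sum_i\int_{s_i}^{s_i'}Y_i=P(1-r)$, and we have $\sum_if_i=\Lambda$. Summing over buyers gives
\[
1-r\le r\Lambda+(1-r)(a\Lambda+c\,\Omega).
\]
With $\beta=\Lambda/(e^\Lambda-1)$, this reads $1-\beta\le a\Lambda+c\,\Omega$. The equality case of \eqref{logmean}, multiplied by $\beta/s$, is the identity $1-\beta=a\Lambda+c\beta$. Hence $\Omega\ge\beta$. \qed

\subsection{Proof of Lemma \ref{bounds}}\label{Abounds}

\emph{Step 1: every large buyer satisfies}
\begin{equation}\label{tiny}
\gamma_j\theta_j\ell_j\le\theta_j^{300}\le0.98^{300}<0.00234 .
\end{equation}
If $\gamma_j>0$, then \eqref{mean} is an equality, so $p_j=\int h(S_j)\ge h(s_j)$. Under (i) there is therefore no large buyer.

Under (ii), let $T$ be a set of $300$ buyers with the highest mean, and let $F_i=1-S_i$. For $k<k_0$ we have $P(S(k))=0$ and $\Psi(S(k))\ge0$, which force $F_j(k)=0$. By \eqref{mean} and the convexity of $t\mapsto m(e^t)$,
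\[
\int_{k_0}^1m(F_j)=1-p_j\ge\frac1{300}\sum_{i\in T}\int_0^1m(F_i)\ge\int_{k_0}^1m\big(P(S(k))^{1/300}\big)\,dk ,
\]
where the sum runs over all of $T$. Thus some level $s'$, possibly the top, has $P'\le(\theta_j')^{300}$. By \eqref{foc}, $\gamma_j\le(\theta_j')^{299}/\ell_j'$.

The function $\theta^{299}/(-\log(1-\theta))$ is increasing on $(0,0.98]$, since its denominator has elasticity at most $1/(1-\theta)\le50$. As $\theta_j'\le\theta_j\le0.98$, \eqref{tiny} follows.

\emph{Step 2: two aggregate bounds.} Put $\eta_i=\gamma_i\theta_i\ell_i/P\in[0,1]$. From \eqref{foc} and $B_i\le A_i+\gamma_i$,
\[
\int_{s_i}^1A_i\frac{dq}q\ge(1-\eta_i)\frac P{\theta_i}.
\]
Let $t=s_ie^{1-\eta_i}$. Since $0\le A_i\le P/\theta_i$ on $(s_i,1]$,
\[
\int_{s_i}^1A_i\,(1-t/q)\,dq\ge\frac P{\theta_i}\int_{s_i}^t(1-t/q)\,dq=\frac P{\theta_i}\big(t-s_i-t(1-\eta_i)\big).
\]
Adding $t$ times the previous inequality gives $\int_{s_i}^1A_i\ge P\omega_i(e^{1-\eta_i}-1)$. So \eqref{top} and \eqref{foc} yield
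\begin{equation}\label{agg}
\sum_i\omega_i(e^{1-\eta_i}-1)\le1,\qquad\sum_i\eta_i\eps(\theta_i)\le1.
\end{equation}

\emph{Step 3: a rough bound on $P$.} We have $\eps(\theta_i)\ge s_i/2$, because $m(\theta_i)\ge\theta_i^2/2$ and $\ell_i\le\theta_i/s_i$. By \eqref{agg},
\[
\sum_is_i=\sum_is_i(1-\eta_i)+\sum_is_i\eta_i\le3.
\]
Suppose the largest coordinate $s_j$ is at least $1/2$. Concavity of $\log(1-s)$ gives $\theta_i\ge\theta_j^{s_i/s_j}$ for all $i$, so $P\ge\theta_j^6$. Either $\gamma_j=0$ or $j$ is large, so $\eta_j\le\theta_j^{294}\le2^{-294}$. Since $\omega_j\ge1$, this contradicts \eqref{agg}. Hence all $s_i<1/2$. It follows that $\theta_i\ge4^{-s_i}$ and $P\ge1/64$.

\emph{Step 4: the bound on $\Omega$.} Let $\zeta=0.00234/P$. Large buyers have $\eta_j\le\zeta$. Small buyers have
\[
\omega_j\eta_j=\frac{\gamma_js_j\ell_j}P\le\frac{0.08}{0.9}\cdot\frac{\gamma_jm(\theta_j)}P,
\]
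and by \eqref{foc} these terms sum to at most $0.08/0.9$. Since $e^{1-\eta}-1\ge e-1-e\eta$, \eqref{agg} gives
\[
(e-1-e\zeta)\,\Omega\le1+0.08e/0.9<1.242 .
\]
By Step 3, $\zeta<0.15$, so $\Omega<1$. Then $P=\prod_i(1+\omega_i)^{-1}\ge e^{-\Omega}>1/e$, and so $\zeta<0.007$. Using the last display again gives $\Omega<0.731$. \qed

\subsection{Proof of Corollary \ref{large}}\label{Alarge}

\emph{Lower bound on $U_n$.} Take a list satisfying \eqref{limitcon}, discard entries with $s_i=0$, and let $n$ exceed its length. Give each listed buyer the signal \eqref{pareto} with $k=p$, and move enough of his mass from $0$ to $p$ to make his mean $p$. Leave the other buyers uninformed. By Lemma \ref{change}(b), revenue is at most $1-(1-p)P(s)$.

The seller attains this bound as follows. She runs the second-price auction with reserves $\underline x_i>p$ among the listed buyers. If nobody meets his reserve, she sells to an uninformed buyer at price $p$. The buyers receive $(1-p)V(s,b)$. Hence $\liminf U_n\ge(1-p)v(p)>0$.

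\emph{Upper bound on $U_n$.} For $n\ge300$, take the profile $(k,s,b)$ constructed in the proof of Theorem \ref{buyer}. Under the original maximizer, $\max_i\varphi_i\ge k$ almost surely. By independence some buyer has $\varphi_i\ge k$ almost surely, so $k\le R_i(1)\le p$. Also $U_n\le P(s)\le\exp(-\sum_is_i)$, so $\min_is_i\to0$. The mean constraint gives $p\le k+h(\min_is_i)$. Thus $k\to p$.

We have $pb_i+(1-p)g(s_i,b_i)\le2p-k$. Since $g$ is homogeneous, $(ts,tb)$ satisfies \eqref{limitcon} for $t=p/(2p-k)$. For any $y_i\in[0,1]$, the derivative of $\prod_i(1-\tau y_i)$ in $\tau\in(0,1]$ has absolute value at most $1/\tau$. Therefore
\[
V(s,b)\le V(ts,tb)+\log(1/t)\le v(p)+o(1),
\]
and $U_n\to(1-p)v(p)$.

\emph{The symmetric limit.} By Theorem 2 of Chen and Yang, the best symmetric structure is a Pareto profile with common parameters $(k,s,b)$. For such a profile,
\[
V=ns\int_s^b(1-q)^{n-1}\frac{dq}q\le\frac n{n-1}v_0 .
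\]
Let $z$ attain $v_0$. Taking $s=z/n$ and $b=1$ gives $k\to p$ and $V\to v_0$. So the optimal symmetric surplus stays away from zero, which as above forces $\liminf k\ge p$. Hence $U_n^{\rm sym}\to(1-p)v_0$.

\emph{The inequality $v(p)>v_0$.} The first-order condition for $z$ gives $e^{-z}=\int_z^\infty e^{-t}\,dt/t<e^{-z}/z$, so $z<1$. Take $N$ entries $((z-\sigma)/N,p)$ and one entry $(\sigma,p)$, with $\sigma>0$ small. These satisfy \eqref{limitcon}, since $g(s,b)\le b$. As $N\to\infty$, $V$ tends to
\[
(1-\sigma)e^{\sigma-z}-\int_0^1\big(1-\min\{p,\sigma/x\}\big)e^{(\sigma-z)/x}\,dx .
\]
Replacing the minimum by $\sigma/x$ changes this by $o(\sigma^2)$. The expansion $(1-y)e^y=1-y^2/2+O(y^3e^y)$ then shows that it equals
\[
v_0+\tfrac12\sigma^2e^{-z}(1/z-1)+o(\sigma^2),
\]
which exceeds $v_0$ for small $\sigma$.

\emph{The bound $1/e$.} For a list with $V>0$, let $\Omega=\sum_is_i/(1-s_i)$ and $\sigma=\Omega/(1+\Omega)$. The integrand in \eqref{V} is at least $P(s)\,(1-\Omega(1/x-1))^+$, and $P(s)\le1/(1+\Omega)$. Hence
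\[
V\le P(s)\,\Omega\log(1/\sigma)\le\sigma\log(1/\sigma)\le1/e.
\]
The single entry $(b/e,b)$ with $b=p/(p+2(1-p)/e)$ satisfies \eqref{limitcon} and has $V=b/e$. This tends to $1/e$ as $p\to1$. \qed

\end{document}
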